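\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{$C^0$-flexibility of symplectic maps and\\ Poisson brackets in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the Eliashberg--Gromov theorem fails in an
infinite-dimensional symplectic Hilbert space $H$: every uniformly
continuous diffeomorphism of $H$ is a uniform limit of
symplectomorphisms. The $C^0$-rigidity of the Poisson bracket fails as
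well. Both facts come from a symplectomorphism $T^*H\to H$ which is
uniformly close to the projection. Its construction combines infinite
compositions of Hamiltonian flows with a field of unitary operators built
from coherent states.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec-intro}

Symplectic topology began with an alternative due to Gromov \cite{Gr}: the
group of symplectomorphisms is either $C^0$-closed among diffeomorphisms,
or $C^0$-dense in a much larger group of volume-preserving maps. By the
theorem of Eliashberg \cite{El} and Gromov \cite{Gr}, in finite dimensions
the first, rigid, possibility holds. The phase spaces of Hamiltonian
partial differential equations are infinite-dimensional, and one may ask
which possibility holds there. We prove that for Hilbert space it is the
second one.

\subsection{The soft side of the alternative}

By a {\it phase space} we mean an infinite-dimensional separable complex
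Hilbert space $H$ with the symplectic form
$\omega(u,v)=\Im\langle u,v\rangle$. Smooth means $C^\infty$ in the sense
of Fr\'echet. A diffeomorphism is a smooth bijection with smooth inverse,
and a symplectomorphism is a diffeomorphism preserving $\omega$.

Earlier work on the symplectic topology of phase spaces centers on
non-squeezing. Kuksin \cite{Ku} extended symplectic capacities to a class
of compact perturbations of linear maps. Non-squeezing was then
established for the flows of particular equations, see for instance
\cite{Bo,CKSTT}. Abbondandolo and Majer \cite{AM} proved it for
sufficiently regular maps sending the ball to a convex set, and Sukhov and
Tumanov \cite{ST} for maps which are regular with respect to a Hilbert
scale. These are all rigidity results under additional hypotheses. To the
best of our knowledge, it was not known whether a uniform limit of
symplectomorphisms of $H$ can be a non-symplectic diffeomorphism.

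\begin{thm}[Flexibility]\label{thm-flex}
Let $f$ be a diffeomorphism of a phase space $H$. There exist
symplectomorphisms $\Phi_k$ of $H$ such that:
\begin{itemize}
\item[(i)] $\Phi_k\to f$ and $\Phi_k^{-1}\to f^{-1}$ uniformly on compact
sets;
\item[(ii)] if $f$ is uniformly continuous, then $\Phi_k\to f$ uniformly on
the whole of $H$, and the same holds for the inverses if $f^{-1}$ is
uniformly continuous.
\end{itemize}
\end{thm}

For example, the homothety $z\mapsto z/2$, and every other invertible
bounded real-linear operator, is a uniform limit of symplectomorphisms.
This is much more than a failure of non-squeezing, which would say nothing
about where individual points are sent. As in the Eliashberg--Gromov
theorem, no bounds are imposed on the derivatives of $\Phi_k$. We comment
on this in Section~\ref{sec-disc}.

\subsection{Poisson brackets}

The counterpart of the Eliashberg--Gromov theorem for functions was found
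by Cardin and Viterbo \cite{CV}: in finite dimensions, if pairs of Poisson
commuting functions converge uniformly to a smooth pair, the limit pair
commutes. More generally, for compactly supported functions the uniform
norm of $\{F,G\}$ is lower semicontinuous under uniform convergence of $F$
and $G$ (Entov and Polterovich \cite{EP}; see Buhovsky \cite{Bu} for the
rate). Neither statement survives in a phase space.

\begin{thm}[Poisson brackets]\label{thm-pb}
Let $H$ be a phase space.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is a smooth submersion $\pi:H\to H$ with
$|\pi(z)-z|<\eps$ for all $z$, such that $\{F\circ\pi,G\circ\pi\}=0$ for
all smooth functions $F,G$ on $H$.
\item[(ii)] Let $F,G,K$ be smooth uniformly continuous functions on $H$,
with $K$ bounded. There exist smooth functions $F_k,G_k$ such that
$$F_k\to F,\qquad G_k\to G,\qquad \{F_k,G_k\}\to K$$
uniformly on $H$.
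\end{itemize}
\end{thm}

By (i), all smooth uniformly continuous functions can be approximated
simultaneously by functions in involution.

\subsection{A cotangent model}

Regard $H$ as a real Hilbert space and form its cotangent bundle
$T^*H=H\times H$. The canonical symplectic structure of $T^*H$ has nothing
to do with $\omega$. Every diffeomorphism of the base lifts to a
symplectomorphism of $T^*H$, and all functions on the base commute. Thus
the two theorems above reduce to the following one.

\begin{thm}[Cotangent model]\label{thm-model}
For every $\eps>0$ there is a symplectomorphism
$\Gamma:T^*H\to (H,\omega)$ such that
$$|\Gamma(x,p)-x|<\eps\qquad\text{for all }(x,p)\in T^*H .$$
\end{thm}

The proof has three steps. First we split off from any phase space a small
punctured ball, moving points only slightly. The puncture is made by a
Hamiltonian version of Bessaga's argument with an incomplete norm
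\cite{Be}. Next we let unitary operators, depending on a point $x$ of a
second phase space, act on this ball. Such a map is not symplectic, but it
becomes symplectic once $x$ is shifted, as in Sternberg's minimal coupling
\cite{St}. The point is that the shift can be made close to a prescribed,
non-Hamiltonian, vector field. The operators are built from coherent states
\cite{Ba} by the absorption trick of Eilenberg and Pe\l czy\'nski \cite{Pe}.
They give a quantitative form of the contractibility of the loop of scalars
in the unitary group, which is part of Kuiper's theorem \cite{Kui}.
(Contractible positive loops were used for squeezing in contact geometry by
Eliashberg, Kim and Polterovich \cite{EKP}.) Finally, we use these
non-Hamiltonian motions to compress a whole factor into a small ball, and
absorb that ball.

\medskip
\noindent{\sc Organization of the paper.} The three steps occupy
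Section~\ref{sec-ball}, Sections~\ref{sec-unitary}--\ref{sec-approx}, and
Section~\ref{sec-end}, respectively. Theorems~\ref{thm-flex} and
\ref{thm-pb} are deduced at the end of Section~\ref{sec-end}.
Section~\ref{sec-disc} contains remarks and questions.

\medskip
\noindent{\bf Conventions.} Hermitian products are linear in the second
argument, and $u\cdot v=\Re\langle u,v\rangle$. Thus
$\omega(u,v)=(iu)\cdot v$, and $\lambda=\frac12\omega(z,dz)$ is a primitive
of $\omega$. All phase spaces are unitarily isomorphic. We fix one of them,
$\cK$, and write $B_r$ for its open ball of radius $r$ centered at $0$.

For a real Hilbert space $E$ we identify $T^*E=E\times E$ with the
complexification of $E$ by $(q,p)\mapsto q+ip$. Hamilton's equations are
$\dot q=\partial_pK$, $\dot p=-\partial_qK$. A diffeomorphism $g$ between
open subsets of $E$ has the symplectic lift
$$g_\sharp(q,p)=\big(g(q),(Dg(q)^{T})^{-1}p\big).$$
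Recall that a bounded smooth time-dependent vector field on a Hilbert space
has a complete flow, since its trajectories converge at the ends of any
finite time interval.

\section{Splitting off a small ball}\label{sec-ball}

\subsection{Preliminaries}

We shall take limits of symplectomorphisms three times, always in the
following way.

\begin{lemma}\label{lem-limit}
Let $V_1\subset V_2\subset\dots$ be open subsets of a phase space, and let
$\phi_1,\phi_2,\dots$ be symplectomorphisms of this space with
$\phi_n=\id$ on $V_n$. Put $\Phi_0=\id$,
$\Phi_n=\phi_n\circ\dots\circ\phi_1$ and $O_n=\Phi_{n-1}^{-1}(V_n)$. Then
$\lim\Phi_n$ is a symplectomorphism of $\bigcup O_n$ onto $\bigcup V_n$.
\end{lemma}

\begin{proof}
For $k\ge n$ the map $\phi_k$ is the identity on $V_n$. Hence
$\Phi_k=\Phi_{n-1}$ on $O_n$, and $O_n\subset O_{n+1}$. The limit therefore
restricts to a symplectomorphism $O_n\to V_n$ for every $n$.
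\end{proof}

\subsection{Creating a ball}

\begin{prop}\label{prop-ball}
Let $X$ be a phase space and $\delta>0$. There is a symplectomorphism
$\Psi:X\to B_\delta\times X$ such that $|u-w|<2\delta$ whenever
$\Psi(w)=(c,u)$.
\end{prop}

\begin{proof}
Write $X=\bigoplus_{j\ge1}\cK$ and $w=(w_1,w_2,\dots)$. Identify $X$
unitarily with $\cK\times X$ by $c=w_1$, $u_j=w_{j+1}$. On $\cK\times X$
consider the functions
$$N_n=|c|^2+\sum_{j\ge n}|u_j|^2,\qquad h_n=\frac{\pi}{4}|c-u_n|^2 .$$
They Poisson commute, since the flow of $N_n$ multiplies
$c,u_n,u_{n+1},\dots$ by a common phase. The time-one map of $h_n$ exchanges
$c$ and $u_n$.

Take a strictly increasing sequence of positive numbers $\delta_n\to\delta$,
and smooth functions $\chi_n$ equal to $0$ on $[0,\delta_n^2]$ and to $1$ on
$[\delta^2,\infty)$. Let $\phi_n$ be the time-one map of $\chi_n(N_n)h_n$.
It is the composition of the linear flow of $h_n$ for time $\chi_n(N_n)$ and
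the linear flow of $N_n$ for time $\chi_n'(N_n)h_n$. So $\phi_n$ is a
globally defined symplectomorphism with the following properties:
\begin{itemize}
\item it preserves $N_n$ and $u_1,\dots,u_{n-1}$, and hence $N_m$ for all
$m\le n$;
\item it exchanges $c$ and $u_n$ where $N_n\ge\delta^2$;
\item it is the identity on $V_n=\{N_n<\delta_n^2\}$.
\end{itemize}
The sets $V_n$ increase, and their union is $B_\delta\times X$.

Fix $w$, and let $m$ be the first index with
$T:=\sum_{j\ge m}|w_j|^2<\delta^2$. By induction, each of
$\phi_1,\dots,\phi_{m-1}$ acts on the successive images of $w$ as an
exchange. After these steps $u_j=w_j$ for $j<m$, and $N_m=T$. The later
steps preserve these equalities. As soon as $n\ge m$ and $\delta_n^2>T$, the
point $\Phi_{n-1}(w)$ satisfies $N_n\le N_m<\delta_n^2$, that is,
$w\in O_n$. By Lemma~\ref{lem-limit}, $\Psi=\lim\Phi_n$ is a
symplectomorphism of $X$ onto $B_\delta\times X$. Finally, $u$ and $w$ agree
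in the first $m-1$ entries, and the remaining entries of each have norm at
most $\sqrt T<\delta$.
\end{proof}

\subsection{Removing its center}

\begin{prop}\label{prop-punct}
The ball $B_r$ is symplectomorphic to $B_r\setminus\{0\}$.
\end{prop}

\begin{proof}
Write $\cK=T^*E$, where $E$ has an orthonormal basis $e_1,e_2,\dots$, and put
$\langle q\rangle=(1+|q|^2)^{1/2}$. The map $g(q)=rq/\langle q\rangle$ is a
diffeomorphism of $E$ onto $\{|q|<r\}$. We have
$\|Dg(q)^{-1}\|\le\langle q\rangle^3/r$ and
$r^2-|g(q)|^2=r^2\langle q\rangle^{-2}$. Hence $B_r$ is symplectomorphic to
the open set $\Omega=g_\sharp^{-1}(B_r)$, the origin corresponds to the
origin, and
$$\Omega\supset\{\langle q\rangle^4|p|<r^2\}.$$
It suffices to find a symplectomorphism $T^*E\setminus\{0\}\to T^*E$ which
is the identity outside $\Omega$.

Introduce the incomplete norm $\|q\|_*^2=\sum_n 8^{-2n}q_n^2$, and put
$$A(\rho,s)=\{\|q\|_*\le\rho,\ \langle q\rangle^4|p|\le s\},\qquad
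\rho_n=4^{-n},\quad s_n=32^{-n}r^2 .$$
Let $A_n=A(\rho_n,s_n)$, $x_1=0$, $x_{n+1}=x_n+e_n$, and $Z_n=A_n+x_n$.
Here and below vectors of $E$ act by translation of $q$. Since
$\langle q+v\rangle\le2\langle q\rangle$ for $|v|\le1$, and
$2\rho_{n+1}+8^{-n}\le\rho_n$, we have
\begin{equation}\label{eq-nest}
A(2\rho_{n+1},2s_{n+1})+te_n\subset A_n,\qquad 0\le t\le1 .
\end{equation}
In particular the closed sets $A_n$ decrease, and so do the $Z_n$. Clearly
$\bigcap A_n=\{0\}$. On the other hand $\bigcap Z_n=\emptyset$, because a
common point would have $q_n=1$ for all $n$.

Let $\beta$ be a smooth function equal to $1$ on $(-\infty,2]$ and to $0$ on
$[4,\infty)$. Put
$$\chi_n(q,p)=\beta\big(\|q\|_*^2/\rho_{n+1}^2\big)\,
\beta\big(\langle q\rangle^8|p|^2/s_{n+1}^2\big),$$
and consider the Hamiltonian
$K_t(q,p)=(p\cdot e_n)\,\chi_n(q-x_n-te_n,p)$. On the support of $\chi_n$
the quantities $|p|$, $|\nabla_q\chi_n|$ and $|p|\,|\nabla_p\chi_n|$ are
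bounded. Thus the gradient of $K_t$ is bounded, and its time-one map
$\phi_n$ is defined. By \eqref{eq-nest}, $\phi_n$ is the identity outside
$Z_n$. Since $\chi_n=1$ near $A_{n+1}$, on $A_{n+1}+x_n$ it is the
translation by $e_n$.

By induction, $\Phi_{n-1}$ restricts on $A_n$ to the translation by $x_n$.
Apply Lemma~\ref{lem-limit} with $V_n=T^*E\setminus Z_n$, so that
$O_n=T^*E\setminus A_n$. The limit is a symplectomorphism
$T^*E\setminus\{0\}\to T^*E$, equal to the identity outside
$Z_1=A_1\subset\Omega$.
\end{proof}

Applying Proposition~\ref{prop-punct} to the first factor in
Proposition~\ref{prop-ball}, we obtain:

\begin{cor}\label{cor-split}
Let $X$ be a phase space and $\delta>0$. There is a symplectomorphism
$\Theta:X\to(B_\delta\setminus\{0\})\times X$ such that $|u-w|<2\delta$
whenever $\Theta(w)=(y,u)$.
\end{cor}

\section{A field of unitary operators}\label{sec-unitary}

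Let $E$ be an infinite-dimensional separable real Hilbert space. In this
section smoothness of operator-valued maps refers to the operator norm.

\begin{prop}\label{prop-U}
There exist a constant $C$ and a smooth map $\bU$ from $E\times E$ to the
unitary group of $\cK$ such that $\bU(q,0)=1$, and
$$\bU^*d\bU=-i\,p\cdot dq+B,\qquad (d\bU)\,\bU^*=-i\,p\cdot dq+B',$$
where the operator-valued $1$-forms $B,B'$ and their first derivatives are
bounded by $C$ on $E\times E$.
\end{prop}

No such map exists with finite-dimensional $\cK$: the trace of $\bU^*d\bU$
would be closed, while the integral of $p\cdot dq$ around a large square is
its area.

\begin{proof}
Let $E_{\mathbb C}$ be the complexification of $E$. Say that a smooth
operator-valued (or vector-valued) map $T$ on $E_{\mathbb C}$ has {\it weight}
$k$ if the maps
$$T_\zeta(\eta)=e^{-ik\Im\langle\zeta,\eta\rangle}\,T(\zeta+\eta)$$
are bounded in $C^2$ on the ball $|\eta|<1$, uniformly in $\zeta$. Weights
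add under composition and change sign under taking adjoints. They are
preserved by tensoring with a constant operator and by adding maps of the
same weight.

\medskip
\noindent{\sc Step 1: vectors of weight $\pm1$.} In the Hilbert space
$F=\bigoplus_{n\ge0}E_{\mathbb C}^{\otimes n}$ consider the coherent states
$$v(\zeta)=e^{-|\zeta|^2/2}\sum_{n\ge0}\frac{\zeta^{\otimes n}}{\sqrt{n!}} .$$
The map $v$ is smooth, its derivatives are bounded on bounded sets, and
$$\langle v(\zeta),v(\zeta')\rangle=
\exp\big(-\tfrac12|\zeta-\zeta'|^2+i\Im\langle\zeta,\zeta'\rangle\big).$$
So $v(\zeta)$ is a unit vector. The same formula shows that
$v_\zeta(\eta)=e^{-i\Im\langle\zeta,\eta\rangle}v(\zeta+\eta)$ satisfies
$\langle v_\zeta(\eta),v_\zeta(\eta')\rangle=\langle v(\eta),v(\eta')\rangle$.
Thus $v_\zeta$ is $v$ followed by a linear isometry. It follows that
$v_+=v$ has weight $1$, and $v_-(\zeta)=v(\bar\zeta)$ has weight $-1$.

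\medskip
\noindent{\sc Step 2: a unitary of weight $1$.} Fix a unitary identification
$F\otimes\cK=\cK$. Then $V_\pm(\zeta)y=v_\pm(\zeta)\otimes y$ is an isometry
of $\cK$ of weight $\pm1$, and the projection $Q_\pm=V_\pm V_\pm^*$ has
weight $0$. Put $\cK^\infty=\bigoplus_{j\ge1}\cK$. Omitting the sign, define
$R:\cK\to\cK^\infty$ and $S:\cK^\infty\to\cK^\infty$ by
\begin{align*}
Ry&=(Vy,0,0,\dots),\\
S(y_1,y_2,\dots)&=\big((1-Q)y_1,\ Qy_1+(1-Q)y_2,\ Qy_2+(1-Q)y_3,\ \dots\big).
\end{align*}
These are isometries, and their ranges are orthogonal complements of each
other. The weight of $R_\pm$ is $\pm1$, and the weight of $S_\pm$ is $0$.
Identifying $\cK^\infty$ with $\cK$ by a fixed unitary, we regard all four
as operators on $\cK$, and set
$$U=R_+S_-^*+S_+R_-^* .$$
Both summands have weight $1$. Moreover $U^*U=S_-S_-^*+R_-R_-^*=1$ and
$UU^*=R_+R_+^*+S_+S_+^*=1$.

At the point $\zeta+\eta$, the form $U^*dU-i\Im\langle\zeta+\eta,d\eta\rangle$
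equals $U_\zeta^*dU_\zeta-i\Im\langle\eta,d\eta\rangle$. Therefore
$U^*dU-i\Im\langle\zeta,d\zeta\rangle$ is bounded in $C^1$ on $E_{\mathbb C}$.

\medskip
\noindent{\sc Step 3: normalization.} Put
$U_1(q,p)=e^{-iq\cdot p/2}\,U(q+ip/2)$. For $\zeta=q+ip/2$ we have
$\Im\langle\zeta,d\zeta\rangle=\frac12d(q\cdot p)-p\cdot dq$, so
$U_1^*dU_1+i\,p\cdot dq$ is bounded in $C^1$. For $U_0(q,p)=U_1(q,0)$ it
follows that $U_0^*dU_0$ is bounded in $C^1$, and hence $U_0$ is bounded in
$C^2$. Let $\bU=U_1U_0^*$. Then $\bU(q,0)=1$, and the identity
$$\bU^*d\bU=U_0\big(U_1^*dU_1-U_0^*dU_0\big)U_0^*$$
gives the bound for $B$. Finally $B'=\bU B\bU^*$. Scalars drop out of
commutators, so the derivative of $B'(\xi')$ in a direction $\xi$ is
$\bU\big(D_\xi B(\xi')+[B(\xi),B(\xi')]\big)\bU^*$, which is bounded.
\end{proof}

\section{Approximating non-symplectic maps}\label{sec-approx}

Put $\tau=1/(2+4C)$, with $C$ from Proposition~\ref{prop-U}. Let $M$ be a
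phase space. Call a smooth map $a:M\to M$ {\it admissible} if
$\|Da\|\le\tau$ everywhere and $D^2a$ is bounded. Then $\id\pm a/2$ are
diffeomorphisms, and
$$f_a=(\id+a/2)\circ(\id-a/2)^{-1}$$
has Lipschitz constant at most $3$. The vector field $a$ need not be
Hamiltonian, and $f_a$ need not be symplectic.

\begin{prop}\label{prop-approx}
Let $f$ be a composition of finitely many maps $f_a$ with admissible $a$.
Let $O\subset M$ be an open set, possibly empty, on which all these $a$
vanish. For every phase space $X$ and every $\eps>0$ there is a
symplectomorphism $G$ of $M\times X$ such that
$$|G(z,w)-(f(z),w)|<\eps\quad\text{for all }(z,w),
\qquad G=\id\ \text{ on }O\times X .$$
\end{prop}

\begin{proof}
The maps $f_a$ are Lipschitz, so uniform approximations of them can be
composed. We may therefore assume that $f=f_a$. Let
$Y=B_\delta\setminus\{0\}$ with $\delta$ small. We first construct a
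symplectomorphism of $M\times Y$, using Poincar\'e's midpoint form of a
generating function.

\medskip
\noindent{\sc Rotating the ball.} For $y\in Y$ write $I=|y|^2/2$. Apply
Proposition~\ref{prop-U} to the real Hilbert space underlying $M$, and put
$$j(x)=\big(x,\ ia(x)/\tau\big),\qquad s=\sqrt{\tau/I},\qquad
W(x,I)=\bU\big(s\,j(x)\big).$$
On $M\times Y$ define a $1$-form $\theta$, involving only $dx$, and a
function $\sigma$ by
$$\theta=\tfrac12\Im\langle y,W^*(d_xW)y\rangle,\qquad
\sigma=\tfrac12\Im\langle y,W^*(\partial_IW)y\rangle .$$
Neither changes when $y$ is multiplied by a phase. Set
$$y'=e^{i\sigma(x,y)}\,W(x,I)\,y .$$
Then $|y'|=|y|$, and $L(x,y)=(x,y')$ is a diffeomorphism of $M\times Y$.
Indeed, $y=e^{-i\sigma(x,y_1)}y_1$, where $y_1=W(x,I)^*y'$. Differentiating
$y'$ we get
\begin{equation}\label{eq-lambda-y}
\lambda(y')=\lambda(y)+\theta+\sigma\,dI+I\,d\sigma
=\lambda(y)+\theta+d(I\sigma).
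\end{equation}

\medskip
\noindent{\sc Shifting the point.} Define $b(x,y)\in M$ by
$\omega(b,dx)=-\theta$, and put
$$z=x-b/2,\qquad z'=x+b/2 .$$
Then
\begin{equation}\label{eq-lambda-z}
\lambda(z')-\lambda(z)=\tfrac12\big(\omega(x,db)+\omega(b,dx)\big)
=-\theta+\tfrac12\,d\big(\omega(x,b)\big).
\end{equation}
By \eqref{eq-lambda-y} and \eqref{eq-lambda-z}, the maps
$(x,y)\mapsto(z,y)$ and $(x,y)\mapsto(z',y')$ pull back the symplectic form
of $M\times Y$ to the same $2$-form. We claim that both are diffeomorphisms
of $M\times Y$.

By Proposition~\ref{prop-U},
$$W^*d_xW=-\frac{i}{I}\,\omega(a(x),dx)+s\,B\big(sj(x)\big)\circ Dj(x).$$
The first term contributes exactly $a(x)$ to $b$. For the second we use
$\|Dj\|\le\sqrt2$, $\|D^2j\|=\|D^2a\|/\tau$ and $2I<\delta^2$. This gives
\begin{equation}\label{eq-b}
|b-a(x)|\le\sqrt2\,CIs\le C\delta
\end{equation}
and, for fixed $y$,
$$\|D_xb\|\le\tau+I\big(2Cs^2+Cs\|D^2j\|\big)
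\le\frac12+\frac{C\delta}{\sqrt\tau}\sup\|D^2a\| .$$
Take $\delta$ so small that the right-hand side is less than $1$. By the
contraction principle and the inverse function theorem,
$(x,y)\mapsto(x-b/2,y)$ is a diffeomorphism.

In the coordinates $(x,y')$ we have
$\theta=\frac12\Im\langle y',(d_xW)W^*y'\rangle$. So the same computation,
with $B'$ in place of $B$, gives the same bound for $D_xb$ at fixed $y'$.
Hence $(x,y')\mapsto(x+b/2,y')$ is a diffeomorphism, and so is its
composition with $L$. The claim follows, and
$$G_0(z,y)=(z',y')$$
is a symplectomorphism of $M\times Y$.

By \eqref{eq-b}, the points $z$ and $z'$ lie within $C\delta/2$ of
$z_0=x-a(x)/2$ and of $f_a(z_0)=x+a(x)/2$, respectively. Thus
$$|z'-f_a(z)|\le 2C\delta .$$
For $x\in O$ we have $W(x,I)=1$ for all $I$, so $b=0$ and $\sigma=0$ there.
Thus $G_0=\id$ on $O\times Y$.

\medskip
\noindent{\sc Absorbing the ball.} Let $\Theta:X\to Y\times X$ be given by
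Corollary~\ref{cor-split}, and put
$$G=(\id_M\times\Theta)^{-1}\circ(G_0\times\id_X)\circ(\id_M\times\Theta).$$
This is a symplectomorphism of $M\times X$, equal to the identity on
$O\times X$. Its first component is within $2C\delta$ of $f_a(z)$, and its
second component is within $4\delta$ of $w$. It remains to take $\delta$
small enough.
\end{proof}

\section{The proofs of the main theorems: conclusion}\label{sec-end}

Proposition~\ref{prop-ball} allows us to absorb a factor which is a small
ball. We can now absorb an entire phase space.

\begin{prop}\label{prop-erase}
Let $M$ and $X$ be phase spaces and $\eps>0$. There is a symplectomorphism
$\Pi:M\times X\to X$ such that $|\Pi(z,w)-w|<\eps$ for all $(z,w)$.
\end{prop}

\begin{proof}
Identify $M$ with $\cK$, and assume that $\eps<1$. Put $\delta=\eps/4$, and
take a strictly increasing sequence of positive numbers $r_n\to\delta$.

Fix $n$. Let $\beta\ge0$ be a smooth compactly supported function on $\R$
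which vanishes on $(-\infty,r_n^2]$ and is positive on $(r_n^2,4n^2]$. For
small $\gamma>0$ the map $a(z)=-\gamma\beta(|z|^2)z$ is admissible, and it
vanishes on $B_{r_n}$. The map $f_a$ preserves the rays from the origin. It
acts on $|z|$ by an increasing homeomorphism $\kappa$ with $\kappa(t)\le t$
for all $t$, $\kappa(t)=t$ for $t\le r_n$, and $\kappa(t)<t$ for
$r_n<t\le2n$. So $\kappa^m(2n)\to r_n$ as $m\to\infty$. Choose $m$ with
$\kappa^m(2n)<r_{n+1}$, and apply Proposition~\ref{prop-approx} to $f_a^m$
with a sufficiently small error. We obtain a symplectomorphism $\phi_n$ of
$M\times X$ which
\begin{itemize}
\item is the identity on $V_n=B_{r_n}\times X$;
\item maps $B_{2n}\times X$ into $V_{n+1}$;
\item increases $|z|$ by at most $1$, and moves $w$ by at most
$2^{-n}\delta$.
\end{itemize}
If $|z|<n$, then $\Phi_{n-1}(z,w)\in B_{2n}\times X$, and hence
$\Phi_n(z,w)\in V_{n+1}$. By Lemma~\ref{lem-limit}, $\lim\Phi_n$ is a
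symplectomorphism of $M\times X$ onto $B_\delta\times X$. It moves $w$ by at
most $\delta$. Composing it with the map $\Psi^{-1}$ of
Proposition~\ref{prop-ball} we get $\Pi$, with an error less than
$3\delta<\eps$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-model}.} Let $\bar H$ be $H$ with the
conjugate complex structure, so that its symplectic form is $-\omega$. Put
$M=H\oplus\bar H$. The formulas
\begin{equation}\label{eq-linear}
x=z_1+z_2,\qquad p=-\tfrac{i}{2}(z_1-z_2),
\end{equation}
in which $i$ is the complex structure of $H$, define a linear isomorphism
$M\to T^*H$. It is symplectic, since
$$x\cdot p'-p\cdot x'=\omega(z_1,z_1')-\omega(z_2,z_2').$$

For an integer $m\ge1/\tau$ the linear map $a(z_1,z_2)=(z_2/m,0)$ of $M$ is
admissible. As $a\circ a=0$, we have $f_a=\id+a$, and
$$f_a^m(z_1,z_2)=(z_1+z_2,z_2).$$
We define $\Gamma$ as the composition of the following four
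symplectomorphisms.
\begin{enumerate}
\item The map $T^*H\to T^*H\times\cK$ inverse to the one provided by
Proposition~\ref{prop-erase}. It changes $x$ by less than $\eps/3$. Denote
the new value by $x_1$.
\item The identification $T^*H\times\cK\to M\times\cK$ given by
\eqref{eq-linear}. After it, $z_1+z_2=x_1$.
\item An $\eps/3$-approximation of $f_a^m\times\id_\cK$ provided by
Proposition~\ref{prop-approx}. After it, $|z_1-x_1|<\eps/3$.
\item The map $H\times(\bar H\times\cK)\to H$ provided by
Proposition~\ref{prop-erase}. Its value is within $\eps/3$ of $z_1$.
\end{enumerate}
The three errors add up to less than $\eps$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-flex}.} Let $\Gamma$ be as in
Theorem~\ref{thm-model}, and let $\pi:H\to H$ be $\Gamma^{-1}$ followed by
the projection $(x,p)\mapsto x$. Then $\pi$ is a submersion, and
$|\pi(z)-z|<\eps$. For a diffeomorphism $f$ of $H$ put
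$$\widehat f=\Gamma\circ f_\sharp\circ\Gamma^{-1}.$$
This is a symplectomorphism of $H$, and $\pi\circ\widehat f=f\circ\pi$.
Consequently
$$|\widehat f(z)-f(z)|\le\eps+\sup_{|x-z|<\eps}|f(x)-f(z)| .$$
As $\eps\to0$, the right-hand side tends to $0$ uniformly on compact sets.
It tends to $0$ uniformly on $H$ if $f$ is uniformly continuous. The inverse
of $\widehat f$ is $\widehat{f^{-1}}$, so the same argument applies to the
inverses. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-pb}.} Functions on $T^*H$ which
depend only on $x$ Poisson commute. So the map $\pi$ just defined proves
(i).

For (ii), use Proposition~\ref{prop-ball} with $\delta=\eps$ to write
$\Psi(z)=(c,u)$, and put $x=\pi(u)$. Then $|c|<\eps$ and $|x-z|<3\eps$. Let
$c_1=s+it$ be the first coordinate of $c$ in an orthonormal basis, so that
$\{s,t\}=1$. Functions of $x$ commute with each other and with $s$ and $t$.
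Hence the functions
$$F_\eps=F(x)+K(x)\,s,\qquad G_\eps=G(x)+t$$
satisfy $\{F_\eps,G_\eps\}=K(x)$. As $\eps\to0$, these three functions of
$z$ converge uniformly to $F$, $G$ and $K$. \qed

\section{Bounds on derivatives: discussion}\label{sec-disc}

\begin{rem}
The proof of Theorem~\ref{thm-flex} respects the group structure. For each
$\eps$, the assignment $f\mapsto\widehat f$ is an injective homomorphism from
the group of all diffeomorphisms of $H$ to the group of symplectomorphisms.
It is semiconjugate to the standard action by the Lagrangian fibration
$\pi$, which is $\eps$-close to the identity. In particular, let $\xi$ be any
smooth vector field on $H$ with a complete flow. The Hamiltonian
$(p\cdot\xi(x))\circ\Gamma^{-1}$ also has a complete flow, and each of its
trajectories stays within $\eps$ of a trajectory of $\xi$ for all time.
\end{rem}

\begin{rem}
If $g$ is a diffeomorphism of $H$ onto a ball of radius $r$, then
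$\Gamma\circ g_\sharp\circ\Gamma^{-1}$ embeds all of $H$ symplectically into a
ball of radius $r+\eps$. So the usual proof of the Eliashberg--Gromov theorem
by means of capacities has nothing to start from in the smooth category.
\end{rem}

Our maps are smooth, but we do not claim that their derivatives are bounded,
even on bounded sets, and they lie outside the classes treated in
\cite{Ku,AM,ST}. Some unboundedness is built into the method. The map $\Psi$
of Proposition~\ref{prop-ball} is a local diffeomorphism $X\to\cK\times X$
which is not onto, so by Hadamard's global inverse function theorem
$\|(D\Psi)^{-1}\|$ is unbounded.

\begin{question}
Is the homothety $z\mapsto z/2$ a limit, uniformly on bounded sets, of
symplectomorphisms each of which has derivatives bounded on bounded sets,
together with its inverse?
\end{question}

The uniform continuity in Theorem~\ref{thm-flex}(ii) is needed only because
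$\eps$ is a constant in Theorem~\ref{thm-model}.

\begin{question}
Does Theorem~\ref{thm-model} hold with $\eps$ replaced by an arbitrary
positive continuous function of $x$?
\end{question}

\end{document}
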